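# The diffusivity of barycentric Brownian bees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the barycentric Brownian bees process, $N$ branching Brownian particles move in $\mathbb R^d$, and every birth is followed by the death of the particle furthest from the barycenter. Addario-Berry, Lin and Tendron proved that the barycenter rescales to a Brownian motion of variance $\sigma(d,N)^2$, and conjectured that $\sigma(d,N)\to0$. We prove that, in every dimension, $N\sigma(d,N)^2$ converges to an explicit positive constant. A key step, which confirms their second conjecture, is to identify the equilibrium shape of the swarm up to errors of size $N^{-1/2+o(1)}$.

## 1. Introduction

Consider $N$ particles in $\mathbb R^d$ which move as independent standard Brownian motions and split in two at rate one. After each split, whichever of the $N+1$ particles is furthest from their barycenter is deleted. This is the *barycentric Brownian bees* (BBB) process. We write $X_1(t),\dots,X_N(t)$ for the positions, $m_t$ for their mean, and $Y(t)=(X_i(t)-m_t)_{i\le N}$ for the centered configuration.

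Addario-Berry, Lin and Tendron [1, Theorem 1.1] proved that $(n^{-1/2}m_{nt})_{0\le t\le1}$ converges in distribution to $\sigma(d,N)$ times a standard Brownian motion. Here $\sigma(d,N)\in(0,\infty)$ does not depend on the initial configuration. Their argument does not determine its size for large $N$. They predicted that $\sigma(d,N)\to0$, and that the swarm has the same limiting shape as in the model with a fixed center. We prove both predictions and find the asymptotics of $\sigma(d,N)$.

Let $\mathcal A=\frac12\Delta+1$. There is a unique $R>0$ for which $\mathcal AU=0$ has a positive solution in $B(0,R)$ vanishing on the boundary. Normalize this radial function by $\int U=1$, and write $U'(R)$ for its radial derivative at the boundary. Integrals involving $U$ are over $B(0,R)$. Set
$$K_d=\frac{2d^2R^2}{(R^2-d)^2}\left(\frac{\int U^3}{d\,U'(R)^2}-\frac14\right).$$

**Theorem 1.1.** *For every $d\ge1$ we have $K_d\in(0,\infty)$, and for every $\epsilon>0$, as $N\to\infty$,*
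$$N\sigma(d,N)^2=K_d+O(N^{-1/6+\epsilon}).$$

For example, $K_1=4\pi^2/(3(\pi^2-8)^2)\approx3.76$. The proof rests on the following description of the equilibrium.

**Theorem 1.2.** *Let $d\ge1$. For large $N$, the process $Y$ has a unique invariant probability measure $\pi_N$, to which it converges in total variation from every starting point. Fix $\epsilon,p>0$ and a Lipschitz function $f$. For large $N$, with $\pi_N$-probability at least $1-N^{-p}$,*
$$\Big|\frac1N\sum_if(Y_i)-\int fU\Big|+\Big|\max_i|Y_i|-R\Big|\le N^{-1/2+\epsilon}.$$

In particular, the centered empirical measure converges to $U(x)\,dx$ as first $t\to\infty$ and then $N\to\infty$.

### 1.1. Construction of the process, and notation

We use the first construction of [1]. Take independent Brownian motions $B_1,\dots,B_N$, a rate-$N$ Poisson process of *events* $t_1<t_2<\cdots$, and independent uniform labels $p_j$, the *parents*. Between events, $dX_i=dB_i$. Just before $t_j$, let
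$$b_j=\frac1{N+1}\Big(\sum_iX_i+X_{p_j}\Big).$$
The *victim* $k_j$ is the particle furthest from $b_j$. It jumps from its position $z_j=b_j+r_j\omega_j$, where $|\omega_j|=1$, to the position of the parent. A quantity attached to particles is *inherited* if the victim also takes over the parent's value of it. Allowing killed particles to keep moving and branching embeds the BBB in a *free* branching Brownian motion.

Let $\mu_t=N^{-1}\sum_i\delta_{X_i(t)}$, $R_t=\max_i|Y_i(t)|$ and $S_t^2=N^{-1}\sum_i|Y_i(t)|^2$. A bar denotes an average over labels. By Itô's formula,
$$\mu_t(f_t)-\mu_s(f_s)=\int_s^t\mu_r\big((\partial_r+\mathcal A)f_r\big)\,dr-\frac1N\sum_{s<t_j\le t}f_{t_j}(z_j)+M,\tag{1.1}$$
where the martingale term has $\langle M\rangle=N^{-1}\int_s^t\mu_r(|\nabla f_r|^2+f_r^2)\,dr$.

Throughout, $d$ is fixed and $N$ is large. Positive constants $c,C$ do not depend on $N$, and $\ell$ denotes a power of $\log N$; all three may change from line to line. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-p})$ for every $p$. We write $A\prec A'$, or $A=O_\prec(A')$, if for each $\epsilon>0$ we have $|A|\le N^\epsilon A'$ w.o.p. Errors smaller than every power of $N$ are called *negligible* and are dropped. The diameter of $\theta(I)$ is $\operatorname{osc}(\theta;I)$. The standard facts (A1)–(A7) that we use are listed in the Appendix.

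### 1.2. Overview of the proof

The proof has three stages.

First, we show that the barycenter nearly stops. A reflection argument shows that it cannot move far beyond the range of its past positions, and that this range contracts. Once the center is nearly fixed, a comparison argument determines the radial profile.

Second, we linearize. This requires the direction of a victim to be almost independent of its distance, although that distance fluctuates on the time scale $1/N$. We obtain this by a change of measure to a process with a fixed center. The barycenter then solves a renewal equation, which gives Theorem 1.2. An explicit corrector writes $m_n$ as a martingale of variance about $nK_d/N$ per coordinate, plus a remainder with increments of size $N^{-2/3+o(1)}$.

Third, we control the correlations of this remainder. This is necessary because $\sigma(d,N)$ is defined by letting time tend to infinity first, so a tiny drift could dominate if it kept its direction for long enough. The remainder is odd under $Y\mapsto-Y$. We couple the process with its mirror image in time $N^{o(1)}$, with probability $N^{-o(1)}$.

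### 1.3. Related work

Berestycki, Brunet, Nolen and Penington [3, 4] treat Brownian bees with a *fixed* center. They prove a hydrodynamic limit and the convergence of the equilibrium to $U$. In their model the distances to the center form an autonomous, monotone system, a structure which is lost for the BBB. We use one analytic result of [3], stated in Section 3.2. Our one-step comparison there follows the discrete schemes of [3, 6].

Berestycki and Tough [5] prove the selection principle for the one-dimensional $N$-BBM, and Mercer [12] proves an invariance principle for bees with critical drift. For fixed-center bees, Siboni, Sasorov and Meerson [14] analyze a linearized Langevin equation non-rigorously. They predict that the radius has variance of order $N^{-1}\log N$, which is consistent with the exponent in Theorem 1.2. We know of no earlier proof of either prediction of [1].

We borrow several general methods: moving planes [7], comparison with a reference process at small entropy cost [8], mirror coupling [11], coupling through a feedback control and Girsanov's theorem [9], and the weighted-norm proof of Harris' theorem [10].

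### 1.4. Outline of the paper

Section 2 states four technical results and deduces both theorems from them. Section 3 proves these results. Section 4 lists open questions, and Section 5 is the Appendix.

## 2. Construction of a corrector and the proof of Theorem 1.1

### 2.1. Four key estimates

**Lemma 2.1.** *For each $\lambda>0$, we have $\mathbf Ee^{\lambda S_2}\le(1-c)e^{\lambda S_0}+C$ for every initial configuration. If $S_0\le\log^2N$, then w.o.p., for all $s,t\in[\log^3N,N]$, we have $r_0\le R_t\le C$ for a constant $r_0>0$, and*
$$|m_t-m_s|\le C|t-s|+\ell\big(\sqrt{|t-s|/N}+1/N\big).\tag{2.1}$$

Say that the process is *$a$-calm from time $s_0$* if, for all $s,t\in[s_0,N]$ with $|t-s|\le\log^3N$ and all $r\ge0$,
$$|m_t-m_s|\le a,\qquad|R_t-R|\le a,\qquad\mu_t\{|x-m_t|>R-r\}\le C_0(r+a)^2.$$
The constant $C_0$ depends only on $d$ and comes from Lemma 3.1.

**Proposition 2.2.** *Let $\epsilon>0$. If $S_0\le\log^2N$, then w.o.p. the process is $N^{-1/2+\epsilon}$-calm from time $N^\epsilon$.*

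**Proposition 2.3.** *Fix $\alpha\in(0,1/2)$ and put $a=N^{-\alpha}$. On the event that the process is $a$-calm from time $s_0\ge\log^3N$, the following hold at times in $[s_0+\log^3N,N]$.*

*(i) If $f$ is bounded by $1$ and $1$-Lipschitz, then $\mu_t(f(\cdot-m_t))=\int fU+O_\prec(a)$.*

*(ii) Let $I$ be an interval of length at most $1$, and choose any origin such that $|m|\le a$ on $I$. Let $f_s(x)=g_s(|x|)x/|x|$, where $g_s(\rho)=0$ for some fixed $\rho\in[R,R+10a]$ and $g_s',g_s'',\partial_sg_s'$ are bounded by $1$. Then, uniformly in these choices,*
$$\frac1N\sum_{t_j\in I}f_{t_j}(z_j)=\frac1d\int_Ig_s'(\rho)\,m_s\,ds+O_\prec(a^{4/3}).$$

**Proposition 2.4.** *Let $\kappa>0$. For large $N$ and every centered $y$ with $S(y)\le\log^2N$, the laws of the unlabelled configuration $Y(N^\kappa)$ started from $y$ and from $-y$ are at total variation distance at most $1-N^{-\kappa}$.*

*Proof of Theorem 1.2.* Fix $N$. On the event that nothing branches, $Y$ has a Gaussian transition density on the space of centered configurations. Hence the compact level sets of $S$ are small sets. Lemma 2.1 and Harris' theorem [10] give existence, uniqueness and convergence, together with $\pi_N(e^{\lambda S})\le C$. Thus $S_0\le\log^2N$ w.o.p. under $\pi_N$. Now apply Propositions 2.2 and 2.3(i), and use stationarity. ∎

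### 2.2. The corrector

Extend $U$ analytically to $\mathbb R^d$, and define
$$\phi=\frac{R\,\nabla U}{U'(R)},\qquad\chi=-\frac d{R^2-d},\qquad h(x)=\chi\,(x-\phi(x)).$$
By Green's identity, $\int(\mathcal Ag)U$ is the average of $g$ over $\partial B(0,R)$. Taking $g=|x|^2$ shows that $R^2-d=\int|x|^2U>0$.

The field $h$ vanishes on $\partial B(0,R)$ and satisfies $\mathcal Ah=\chi x$. Since $U''(R)=-(d-1)U'(R)/R$, its radial component has derivative $\chi d$ at $R$.

Rellich's identity gives $\int U^2=R|U'(R)|/2$. Integration by parts then yields
$$\int U\partial_1\phi_1=\frac{R^2}d,\qquad\int Ux_1\phi_1=\frac{R^2}4,\qquad\int U\phi_1^2=\frac{R^2\int U^3}{d\,U'(R)^2}.$$
The first identity gives $\int U\nabla h=\mathrm{Id}$. The other two, with Green's identity for $g=h_1^2$, give
$$\int(|\nabla h_1|^2+h_1^2)U=2\chi^2\int\phi_1(\phi_1-x_1)U=K_d.\tag{2.2}$$
In particular $K_d>0$. From now on, multiply $h$ by a smooth radial cutoff which equals $1$ on $B(0,2R)$.

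### 2.3. Proof of Theorem 1.1

Start from $\pi_N$. Put $\Phi_n=\mu_n(h(\cdot-m_n))$, and let $\xi_n$ be the martingale term in (1.1) for $h(\cdot-m_n)$ on $[n,n+1]$. Define $G_n$ by
$$m_{n+1}-m_n=\xi_n+\Phi_n-\Phi_{n+1}+G_n.\tag{2.3}$$

*The remainder is small.* Take $a=N^{-1/2+\epsilon}$. In (1.1), the integral is $\chi\int_n^{n+1}(m_s-m_n)\,ds$. By Proposition 2.3(ii), the sum over victims cancels it up to $O_\prec(a^{4/3})$. By Taylor's formula and Proposition 2.3(i),
$$\mu_{n+1}(h(\cdot-m_n))=\Phi_{n+1}+m_{n+1}-m_n+O_\prec(a^2).$$
Hence $G_n\prec N^{-2/3}$. The bound $R_t\le\sqrt NS_t$ gives the crude estimate $\mathbf E_y|G_0|^4\le N^Ce^{S(y)}$, so $\mathbf E|G_0|^2\le N^{-4/3+o(1)}$.

*The remainder decorrelates.* Fix $\kappa>0$. Let $\mathsf P$ be the transition kernel of $Y$ over time $2\lceil N^\kappa\rceil$, so that $\mathsf Pe^S\le e^S/2+C$. Put $\eta=cN^{-\kappa}$ with $c$ small. Let $F$ be an odd function of the unlabelled configuration, with $|F|\le1+\eta e^S$.

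On a fixed level set $\{S\le K\}$, Proposition 2.4 gives
$$|\mathsf PF(y)|=\tfrac12|\mathsf PF(y)-\mathsf PF(-y)|\le1-N^{-\kappa}+C\eta.$$
Outside this set, $|\mathsf PF|\le1+\frac34\eta e^S$ if $K$ is large. So $\mathsf P$ contracts such functions by a factor $1-c\eta$ in the norm $\sup|F|/(1+\eta e^S)$.

The function $F(y)=\mathbf E_yG_0$ is odd. Therefore $|\mathbf E\,G_0\cdot G_n|\le N^C\exp(-cnN^{-2\kappa})$. Use this bound for $n>N^{3\kappa}$ and the Cauchy–Schwarz inequality for smaller $n$. Since $\kappa$ is arbitrary,
$$\limsup_{n\to\infty}\frac1n\mathbf E\Big|\sum_{k<n}G_k\Big|^2\le N^{-4/3+o(1)}.\tag{2.4}$$

*Conclusion.* The $\xi_n$ are stationary ergodic martingale differences. By isotropy their covariance is $s_N^2\,\mathrm{Id}$. By Proposition 2.3(i) and (2.2), $Ns_N^2=K_d+O(N^{-1/2+\epsilon})$. Their normalized sums converge in law to $\mathcal N(0,s_N^2\mathrm{Id})$, whereas $m_n/\sqrt n$ converges to $\mathcal N(0,\sigma(d,N)^2\mathrm{Id})$.

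The quadratic Wasserstein distance is lower semicontinuous under weak convergence. So (2.3) and (2.4) give $|\sigma(d,N)-s_N|\le N^{-2/3+o(1)}$, which proves the theorem. ∎

## 3. Proofs of the technical ingredients

The proofs appear in logical order. Proposition 2.3 is proved under its calmness hypothesis, and is then used to prove Proposition 2.2.

### 3.1. Confinement

*Proof of Lemma 2.1.* During an interval of length $1/10$, w.o.p. all but $N/5$ labels simply follow their Brownian motions. Each Gaussian displacement lands in a given spherical shell of width $r_0$ with probability at most $Cr_0$. Shells, including balls, form a Vapnik–Chervonenkis class. So for small $r_0$, w.o.p. no shell of width $r_0$ holds more than $N/2$ particles at any time in $[1/10,N]$. In particular $R_t\ge r_0$.

Between events, $\sqrt NS$ is a Bessel process of dimension $(N-1)d$. Thus $S$ has drift at most $d/(2S)$, and its martingale part is a Brownian motion divided by $\sqrt N$. At $t_j$, the parallel axis formula shows that $S^2$ decreases by
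$$\frac{N+1}{N^2}\big(r_j^2-|X_{p_j}-b_j|^2\big).$$
Here $r_j\ge S$ and $r_j-|X_{p_j}-b_j|\ge R_{t_j-}-|Y_{p_j}|$. So $S$ decreases by at least $(R_{t_j-}-|Y_{p_j}|)/(2N)\ge0$. By the shell bound, w.o.p. these decreases total at least $c$ in each unit interval after time $1$.

Consequently, for a large constant $K$, w.o.p. $S$ decreases by $c/2$ in each such interval on which $S\ge K$. Since $S$ never jumps up, its upward deviations have Gaussian tails. This proves the first assertion. It also shows that w.o.p. $S_t\le K+1$ on $[C\log^2N,N]$ when $S_0\le\log^2N$.

It remains to bound $R_t$, since (2.1) then follows from (A1) and (A2). First, $|m_t-m_s|\le C\sqrt\tau$ whenever $|t-s|\le\tau$ and $N^{-1/2}\le\tau\le1/10$. To see this, treat the at most $2N\tau$ replaced labels by Cauchy–Schwarz and the bound on $S$, and the other labels by their Brownian increments.

Let $N^{-1/4}\le\tau\le\tau_0$, where $\tau_0$ is a small constant. Suppose that at some time $s\in[t-\tau,t-\tau^2]$, all but $N\tau^2/100$ particles are within distance $r$ of $m_s$. By (A4), fewer than $N\tau^2/4$ free particles at time $t$ either descend from the exceptional ones or have moved by more than $\tau^{1/4}$. There are at least $N\tau^2/2$ victims in $[t-\tau^2,t]$. Hence $R_{s'}\le r+3\tau^{1/4}$ at some time $s'$ in that interval.

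Chebyshev's inequality supplies the hypothesis for $\tau=\tau_0$, $s=t-\tau_0$ and a constant $r$. Iterate with $\tau$ replaced by $\tau^2$ until $\tau<N^{-1/4}$, and finish with (A2). The increments $3\tau^{1/4}$ are summable, so $R_t\le C$. ∎

In Sections 3.2–3.6, all times lie in $[\log^3N,N]$ and we work on the event of Lemma 2.1.

### 3.2. The radial profile around a nearly fixed center

Let $W_t(r)=\mu_t\{|x|>r\}$ and $W_*(r)=\int_{|x|>r}U$.

**Lemma 3.1.** *Fix $\epsilon\in(0,1/20]$. There are $\theta_0,C>0$ such that w.o.p. the following holds for all origins and all $\theta\in[N^{-1/2+\epsilon},\theta_0]$. If $|m|\le\theta^{1+\epsilon}$ on $[t-C\log(1/\theta),t]$, then*
$$W_t(R-r)\le C_0(r+C\theta)^2\quad(r\ge0),\qquad R-C\theta\le R_t\le R+\ell\theta,$$
*where $C_0$ depends only on $d$.*

*Proof.* Let $\xi$ be the diffusion with generator $\frac12\partial_r^2-\frac{d-1}{2r}\partial_r$, absorbed at $0$, and let $\mathcal L$ be this generator plus $1$. We have the duality $\mathbf P(|x+B_u|>r)=\mathbf P_r(\xi_u<|x|)$. Also $\mathcal LW_*=1$ on $(0,R)$, and $W_*\asymp(R-r)^2$ there. For a time step $\Delta$, put
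$$\mathcal SW(r)=e^\Delta\mathbf E_rW(\xi_\Delta)-(e^\Delta-1).$$

*Step 1: one time step.* Let $\beta$ be small, $N^{-1/2}\le h\le R+1$, $\Delta=h^2\beta^4$ and $\zeta=h\beta\ge4\theta^{1+\epsilon}$. Suppose that $W_s(r')\le C(h+(r-r')_+)^2$ for all $r'$ and all $s\in[t-2h^2,t)$. We claim that
$$\mathcal SW_{t-\Delta}(r)-\mathcal E\le W_t(r)\le\max\{\mathcal SW_{t-\Delta}(r),Ch^2\sqrt\beta\}+\mathcal E,\qquad\mathcal E=\ell hN^{-1/2}+e^{-1/\beta}.\tag{3.1}$$

Apply (1.1) to $e^{t-s}\mathbf P(|x+B_{t-s}|>r)$. By (A2), we may smooth the terminal indicator at scale $N^{-P}$, with $P$ large. The hypothesis then gives $\langle M\rangle\le\ell h^2/N$. The victim term is at most $e^\Delta-1$, up to an error of order $\mathcal E$, which proves the lower bound. If all victims in the step lie beyond radius $r+\zeta$, then the victim term equals $e^\Delta-1$ up to such an error, and the upper bound follows.

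Otherwise, at some time $s$ in the step, all particles lie within radius $r+2\zeta$. By (A4), $W_t(r)$ is then at most $C\mu_s\{r-\zeta\le|x|\le r+2\zeta\}$, up to an error of order $\mathcal E$. A Brownian motion from $x$ is in this shell after time $h^2$ with probability at most $C\sqrt\beta\,e^{-c(|x|-r)^2/h^2}$. Integrate this against $\mu_{s-h^2}$, using the hypothesis and (A4). This proves (3.1).

*Step 2: constant precision.* Let $\mathcal Tv=\min\{1,e^\Delta\mathbf E_rv(\xi_\Delta)\}$. We use the following consequence of [3, Theorem 2.2 and Lemmas 4.3–4.4]. Given $K,\delta>0$, there is $T$ such that, for all small $\Delta$ and all nondecreasing $v:[0,\infty)\to[0,1]$ with $v(K)=1$,
$$\|\mathcal T^kv-(1-W_*)\|_\infty\le\delta\qquad\text{whenever }k\Delta\in[T,T+1].$$

Take $h=1$ in (3.1), so that its hypothesis is trivial, and put $v_s=1-W_s$. By induction, $v_{s+k\Delta}$ lies between $(1-C\sqrt\beta)\mathcal T^kv_s$ and $\mathcal T^kv_s$, up to $ke^{k\Delta}\mathcal E$. Choose $\beta$ small, and then $\theta_0$ small. After a bounded time, $\|W_t-W_*\|_\infty$ stays below any prescribed constant.

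*Step 3: barriers.* Put $p=1-\epsilon$ and
$$G(r)=(1+\sqrt r)(R-r)^p+Ar|W_*'(r)|.$$
Under $\mathcal L$, the first summand tends to $-\infty$ at $0$, and is at most $-c(R-r)^{p-2}$ near $R$. The second summand is mapped to $-2A(1-W_*)$. So for large $A$ we have $\mathcal LG\le-c(R-r)^{p-2}$ on $(0,R)$.

Let $\theta_s$ decrease exponentially, at a small constant rate, from a small constant $\theta_1$ to $\theta$, and then stay constant. Put $\eta=c_0\theta_s^{1+\epsilon}$ and $h=(R-r)_++\theta_s$. On $[0,R]$ define
$$W^+=W_*+\eta\,G(r/(1+\theta_s)),\qquad W^-=W_*-\eta\,G.$$
Continue $W^+$ beyond $R$, in a $C^1$ manner, by a parabola of second derivative $1$ up to its vertex, and then by a constant. For small $c_0$ we have $W^+\asymp h^2$. Since $|\partial_sW^\pm|$ is at most a small multiple of $\eta$,
$$\pm\big((\partial_s-\mathcal L)W^\pm+1\big)\ge c\eta h^{p-2}.$$
This holds almost everywhere on $(0,\infty)$ for $W^+$, and on $(0,R)$ for $W^-$. Moreover $W^\pm(0)=1\pm\eta G(0)$.

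By Step 2, $W^-<W<W^+$ on an initial interval of length $2(R+1)^2$. Suppose that these bounds hold before time $t$, and use (3.1) with $\beta=\theta_t^{\epsilon/8}$. Dynkin's formula, stopped at absorption, gives
$$\mathcal SW_{t-\Delta}(r)\le W_t^+(r)-c\eta h^p\beta^4.$$
This margin dominates $\mathcal E$, because $\theta^{1+3\epsilon/2}\ge N^{-1/2+\epsilon/4}$. Also $Ch^2\sqrt\beta$ is much smaller than $W^+$. So the upper bound persists, with a uniform margin.

The lower bound needs checking only where $W^->0$, and there $R-r\ge ch$. The same argument applies, with $\xi$ also stopped on moving by $(R-r)/2$. That stopping has probability at most $e^{-1/\beta}$. The two barriers give the bound on $W_t$ and the lower bound on $R_t$.

Finally, the particles beyond radius $R$ at time $t-C'\theta^2$ have at most $CN\theta^2$ free descendants at time $t$. For large $C'$ there are more victims than this in between. Some victim therefore lies within radius $R+\ell\theta$, and (A2) gives the upper bound on $R_t$. ∎

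### 3.3. The barycenter slows down

In this subsection, $L_N=\frac1{100}\log N$ and all times belong to a grid of mesh $\Delta=N^{-1/4}$. By (2.1), restricting to the grid changes $m$ by $O(\Delta)$.

Fix a starting time $s$. Treat the balls $B(m_r,R_r)$ as given. Say that an independent Brownian motion, started from $\mu_s$ at time $s$, *survives* to time $t$ if it lies in these balls at all grid times in $[s+N^{-1/20},t]$. Let $\nu_t$ be $e^{t-s}$ times its law at time $t$, restricted to survival.

**Lemma 3.2.** *W.o.p., for all $s$ and $t\in[s+1,s+L_N]$, we have $|\nu_t(f)-\mu_t(f)|\le N^{-1/30}$ whenever $f$ is $1$, the indicator of a ball, or a coordinate of $x-m_t$.*

*Proof.* The ancestral line of a living particle lies in all the balls. Conversely, put $\eta=N^{-1/9}$. A particle killed at time $r'$ has, at the next grid time $r$, all its free descendants at distance at least $R_{r'}-\ell\sqrt\Delta$ from $m_r$. Also $R_r\le R_{r'}+\ell\sqrt\Delta$. So a free particle whose line stays in the balls shrunk by $\eta$ is alive, unless an ancestor was killed before $s+N^{-1/20}$. By (A4), the latter particles number at most $\ell N^{1-1/20}e^{L_N}$.

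After rounding centers and radii to multiples of $1/N$, there are at most $\exp(\ell N^{1/4})$ possible sequences of balls. For each sequence, (A4) shows that the corresponding counts of free particles, weighted by $f$, are within $N^{3/4}$ of their means. The failure probability is at most $\exp(-N^{2/5})$, so a union bound applies.

It remains to compare the means. Let $P(\theta)$ be the survival probability from a given point when all radii are increased by $\theta$. It is log-concave by Prékopa's theorem [13]. The interpolated centers form a $C$-Lipschitz path, so the Cameron–Martin formula gives $P(-r_0/2)\ge\exp(-C(L_N+N^{1/20}))$. As $P\le1$, concavity gives $P(2\eta)-P(-2\eta)\le C\eta(L_N+N^{1/20})$. Multiplying by $e^{L_N}$ proves the lemma. ∎

Fix $e\in\{\pm e_1,\dots,\pm e_d\}$ and put $x(t)=m_t\cdot e$. Suppose that $x\le\lambda$ on $[s,t]$. Let $H^\pm=\{y:\pm(y\cdot e-\lambda)>0\}$, and let $y^*$ be the reflection of $y$ in their common boundary. Call $f$ *polarized* if $f(y)\ge f(y^*)$ on $H^-$. Polarization is preserved by the heat flow, and by multiplication by the indicator of a ball centered in $\overline{H^-}$.

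Write $\nu_t=\nu_t^g+\nu_t^b$, where $\nu_t^b$ comes from paths which stay in $H^+$ throughout. By the reflection principle, $\nu_t^g$ is polarized. Moreover,
$$\nu_t^b(1)\le Ce^{-c(t-s)}.\tag{3.2}$$
Indeed, the probability $\psi(r,y)$ of surviving from $(r,y)$ to time $t$ is polarized about every level $\lambda'\ge\lambda$. So $e\cdot\nabla\psi\le0$ on $H^+$. Conditioned on survival, the path has drift $\nabla\log\psi$, and at grid times its $e$-coordinate is at most $\lambda+C$. It therefore leaves $H^+$ with probability at least $c$ in each unit of time.

**Lemma 3.3.** *There is $c_2>0$ such that w.o.p., for all $s$ and $1\le L\le L_N$,*
$$\max_{[s,s+N^{c_2}]}x\le\max_{[s,s+L]}x+Ce^{-cL}+N^{-c_2}.$$

*Proof.* Suppose that $0<v\le1$, that $1\le t-s\le L_N$, and that $x(r)-vr$ attains its maximum over $[s,t]$ at $t$. Apply the preceding decomposition in the frame moving with velocity $ve$. By the Cameron–Martin formula, this only reweights the initial law and multiplies $\nu_t$ by a multiple of $e^{v\xi}$, where $\xi=y\cdot e-x(t)$. Polarization and (3.2) give
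$$\int\xi e^{v\xi}\,d\nu_t\le Ce^{-c(t-s)}.$$
On the support of $\nu_t$ we have $\xi e^{v\xi}\ge\xi+cv\xi^2$. By Lemma 3.2, $|\int\xi\,d\nu_t|\le N^{-1/30}$. Since $\nu_t$ has a bounded density, $\int\xi^2d\nu_t\ge c$. Hence $v\le C(e^{-c(t-s)}+N^{-1/30})$.

So $x(r)-vr$ cannot set a record over a window of length $u\le L_N$ when $v=Ce^{-cu}$, with suitable constants. It follows that, after elapsed time $n\ge1$, the running maximum of $x$ increases by at most $C(u+1)e^{-cu}$ in the next unit of time, where $u=\min(n,L_N)$. For bounded $u$ this bound is just (2.1). Sum over $L\le n\le N^{c_2}$. ∎

**Lemma 3.4.** *Let $\lambda=\max_{[t-L_N,t]}x$. Suppose that $\lambda-x(r)\ge\delta$ for some $r\in[t-L_N/2,t-1]$. For each fixed $\delta>0$ there is $\varphi(\delta)>0$ such that, w.o.p., this implies*
$$\lambda-x(t)\ge\varphi(\delta)e^{-C(t-r)}-N^{-c}.$$
*There are constants $\delta_0,c_3>0$ such that one may take $\varphi(\delta)=\delta^C$, uniformly for $N^{-c_3}\le\delta\le\delta_0$, whenever $\operatorname{osc}(m;[t-\log^2N,t])\le4\sqrt d\,\delta$.*

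*Proof.* Take $s=t-L_N$, and put $w_u(y)=\nu_u^g(y)-\nu_u^g(y^*)\ge0$ on $H^-$. By (3.2) and Lemma 3.2,
$$\int_{H^-}(\lambda-y\cdot e)\,w_u=\lambda-x(u)+O(N^{-c})\qquad(r\le u\le t).$$
For $y\in H^-$, a ball which contains $y^*$ also contains $y$. So $w_t$ dominates the evolution of $w_r$ with killing both outside the balls and on leaving $H^-$. Also $w_r\le\nu_r$, and $w_r$ has mass at least $c\delta$ at distance at least $\delta/4$ from $\partial H^-$. It suffices to bound from below the part of this mass which survives in $H^-$ and ends at distance $c$ from $\partial H^-$.

For the first assertion, let $\tau>0$ be small in terms of $\delta$. Since $\nu$ has total mass $1+O(N^{-1/30})$, at most $2\tau$ of the mass of $\nu_r$ is killed by time $r+\tau$. Hence $w_r$-mass at least $c\delta$ survives this long while moving by less than $\min(\delta,r_0)/8$. Add to such a path, started at $y$, the linear function going from $0$ to $m_r-r_0e/2-y$ in time $\tau$. By convexity, the new path still survives in $H^-$. Afterwards, require it to stay within $r_0/4$ of $m-r_0e/2$. The Cameron–Martin formula gives the lower bound $\varphi(\delta)e^{-C(t-r)}$.

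For the second assertion, use Lemma 3.1 with $\epsilon=1/20$ and $\theta^{21/20}=4\sqrt d\,\delta$. With the origin at $m_r$, all the balls during $[r,t]$ contain $B(0,R-C\theta)$. The mass of $\nu_r$ outside $B(0,R-2C\theta)$ is $O(\theta^2+N^{-1/30})$, which is much smaller than $\delta$. So $w_r$ has mass $c\delta$ at distance $c\delta$ from the boundary of the fixed convex domain $B(0,R-C\theta)\cap H^-$. A Harnack chain in that domain gives the lower bound $\delta^Ce^{-C(t-r)}$. ∎

**Corollary 3.5.** *For each $\kappa>0$ there is $\alpha>0$ such that w.o.p. the process is $N^{-\alpha}$-calm from time $N^\kappa$.*

*Proof.* We may take $\kappa<c_2$. Work in any interval of length $N^\kappa/2$. By Lemma 3.3, $x$ has bounded oscillation there. Given $\delta$, put $L=C\log(1/\delta)$ and $\delta'=\frac12\varphi(\delta)e^{-C(L+1)}$.

Let $M_k$ be the maximum of $x$ after the first $kL_N$ units of time. This sequence is nonincreasing with bounded range, so $M_{k+1}\ge M_k-\delta'/2$ for some $k\le C/\delta'$. By Lemma 3.3, $x$ comes within $\delta'/2$ of $M_{k+1}$ at some time $t$ in the next window of length $L_N$. Thus $x(t)\ge\max_{[t-L_N,t]}x-\delta'$. By Lemma 3.4, $x$ oscillates by at most $\delta$ on $[t-L-1,t-1]$. By Lemma 3.3 for $\pm e$, it oscillates by at most $2\delta$ on the rest of the interval. After treating all coordinates, $m$ oscillates by at most $2\sqrt d\,\delta$.

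Do this first with $\delta=\delta_0$. Then halve $\delta$ repeatedly, using the second assertion of Lemma 3.4. Each round takes time at most $\ell\delta^{-C}$, so we reach a negative power of $N$ within time $N^\kappa/4$. Lemma 3.1 completes the proof. ∎

### 3.4. First estimates for a calm swarm

Assume now that the process is $a$-calm. Work in a window of length $O(\log^2N)$, with the origin at the barycenter at some time in that window. Put $\rho=R+10a$, and define the *depth* $D(x)=\rho-|x|$, with $D_i=D(X_i)$. Every particle has depth at least $8a$, and every victim has depth at most $13a$. Furthermore,
$$\mu_t\{D\le r\}\le Cr^2,\qquad\mu_t(D^{-2})\le\ell.\tag{3.3}$$
Let $P_u$ be the Dirichlet semigroup of $\mathcal A$ in $B(0,\rho)$, and let $f_u=P_u\mathrm{id}$. Their properties are recorded in (A6).

*Proof of Proposition 2.3(i).* Apply (1.1) to $P_{t-s}f$ over the last $\log^2N$ units of time. By (3.3) and (A6), the martingale term is $O_\prec(N^{-1/2})$. A victim at time $t-u$ contributes at most $CN^{-1}\min\{1,a(1+u^{-1/2})\}$, so the victim term is $O_\prec(a)$. By the spectral gap, $\mu_t(f)=\Theta\int fU+O_\prec(a)$ for a number $\Theta\le C$ not depending on $f$. Taking $f=1$ shows that $\Theta=1+O_\prec(a)$. ∎

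For $\tau\le1$, the increment $m_t-m_{t-\tau}$ is represented by (1.1) with the test function $g_u=f_u-f_{u-\tau}\mathbf 1_{u\ge\tau}$ at time $t-u$. Put $J(u)=e^{-cu}\min(1,\tau/u)$. By (A6),
$$|g_u|+|\nabla g_u|\le\frac{CJ(u)}D,\qquad|f_u(z_j)|\le C\min\Big(1,\frac a{\sqrt u}\Big),\qquad|g_u(z_j)|\le\frac{CaJ(u)}{\sqrt u}\quad(u\ge2\tau).\tag{3.4}$$
The martingale term has bracket at most $\ell\tau/N$, and the victim term is $O_\prec(a\sqrt\tau+1/N)$. The initial term, from $\log^2N$ units earlier, is negligible. Thus
$$|m_t-m_{t-\tau}|\prec a\sqrt\tau+1/N.\tag{3.5}$$

### 3.5. Tracking the center, and the directions of the victims

We now attach to each particle a slowly varying offset, which agrees with $b_j$ whenever that particle might be killed. Subtracting the offsets will produce a fixed-center process.

Shift time so that the window is $[0,T]$, where $T=2\log^2N$ and $m_0=0$. Count $t_0=0$ as an event, and put $\Delta_j=t_{j+1}-t_j$. Fix a small $\epsilon>0$ and a large $P=P(d)$. Write $\lesssim$ for an inequality up to a factor $N^{C\epsilon}$. Call $t_{j+1}$ *active* if $\Delta_j\ge N^{-2-\epsilon}$. W.o.p. there are at most $\ell$ inactive events.

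Our offsets may depend on all the event times and parents. Conditionally on these, the $B_i$ are still Brownian motions. Let $\vartheta(t)$ be $N^{-P}$ plus the time until the next active event, and let $p(t)$ be the parent at that event. For a family $(x_i)$, put
$$\mathsf b(x)=\frac1{N+1}\Big(\sum_ix_i+x_{p(t)}\Big).$$
Then $b=\mathsf b(X)$ satisfies $b(t_j-)=b_j$ at active events. Define the lag and the gain of particle $i$ by
$$\tau_i=\vartheta+N^{-\epsilon}(D_i-20a)_+^2,\qquad\lambda_i=N^\epsilon/\tau_i.$$

**Lemma 3.6.** *Let the $u_i$ be inherited solutions of $\dot u_i=\lambda_i(\theta-u_i)+w_i$, where $\theta$ and the $u_i$ are bounded by $N$. W.o.p., up to negligible errors,*
$$|u_i(t)-\theta(t)|\le\operatorname{osc}(\theta;[t-\tau_i,t])+\tau_i\sup|w|+\mathbf 1_{t\le\tau_i}\max_k|u_k(0)-\theta(0)|.\tag{3.6}$$
*For a set $\mathcal U_t$ of labels, put $A_t=N^{-1}\sum_{i\in\mathcal U_t}D_i^{-2}$. Then, with $\tau$ ranging over dyadic numbers in $[\vartheta(t),1]$,*
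$$\sum_{i\in\mathcal U_t}\lambda_i^2\operatorname{osc}(\theta;[t-\tau_i,t])^2\lesssim NA_t\sum_\tau\frac{a^2+\tau}{\tau^2}\operatorname{osc}(\theta;[t-\tau,t])^2.\tag{3.7}$$

*Proof.* We have $\vartheta(s)\le\vartheta(t)+t-s$ for $s\le t$. By (A2), the lag along the ancestral line is therefore at most $4\tau_i(t)$ throughout $[t-\tau_i(t),t]$. The gain integrates to at least $N^\epsilon/4$ over that interval, and variation of constants gives (3.6). For (3.7), note that $\tau_i\le\tau$ forces both $\vartheta\le\tau$ and $D_i^2\lesssim a^2+\tau$. ∎

Apply the lemma with $\theta=b$, $w=0$ and $u_i(0)=0$, and put $Z_i=X_i-u_i$. Then $|u_i|\le2a$. By (2.1), (3.5) and (A2),
$$\operatorname{osc}(b;[t-\tau,t])\prec\min(a\sqrt\tau,\tau)+\sqrt{\tau/N}+N^{-1}\mathbf 1\{\text{an event occurs in }[t-\tau,t]\}.\tag{3.8}$$
The initial discrepancy $|b(0)|\le C/N$ is treated as a jump at $t_0$.

Integrate (3.7) with all labels included, so that $A_t\le\ell$. Each scale $\tau\ge1/N$ contributes $\lesssim Na^2$. For $\tau<1/N$, the condition $\vartheta\le\tau$ holds for a time at most $\tau$ per active event. The indicator in (3.8) can then be nonzero only if the preceding gap is at most $2\tau$. Such a scale contributes
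$$\lesssim Na^2\sum_{j:\ t_{j+1}\text{ active}}\Big(\frac1N+\frac1{N^2\Delta_j}\Big)\lesssim Na^2.$$
Therefore
$$\int_0^T\sum_i|\dot u_i|^2\,dt\lesssim Na^2.\tag{3.9}$$

At an active event, (3.6) shows that $Z_i=X_i-b_j+O(\ell N^{-P/2})$ for every particle of depth at most $20a$. Deeper particles have $|Z_i|\le R-8a$, whereas $r_j\ge R-2a$. So the victim maximizes $|Z_i|$, unless the two largest distances to $b_j$ differ by less than $N^{-P/3}$. We call this a *near tie*.

Given the history up to the previous event, a near tie at an active event has probability at most $N^{-10}$ if $P$ is large. Indeed, each Gaussian increment has density at most $N^{2d}$, and a near tie for a given pair confines one position to a set of volume $O(N^{-P/3})$. W.o.p. there are at most $\ell$ near ties.

**Lemma 3.7.** *Let $\varphi$ be Lipschitz on the shell $\{||x|-R|\le3a\}$ and odd under a reflection fixing $0$. Let $\|\varphi\|\ge a$ bound its absolute value there. Then, uniformly over intervals $I\subset[\log^2N,T]$,*
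$$\frac1N\sum_{t_j\in I}\varphi(r_j\omega_j)\prec a\|\varphi\|.$$

*Proof.* Set $\varphi=0$ outside the shell. By the discussion above, we may replace $r_j\omega_j$ by $Z_{k_j}(t_j-)$. Let $H=N^{C\epsilon}Na^2$ be the bound in (3.9), and switch off the drifts $\dot u_i$ if their total energy reaches $H$.

Define $\mathbf P'$ by changing the choice of victim: with probability $1-1/N$ it maximizes $|Z_i|$, and otherwise it is uniform. W.o.p. under $\mathbf P$, the true victim fails to maximize $|Z_i|$ at most $\ell$ times, so $d\mathbf P/d\mathbf P'\le e^\ell$. Next, use Girsanov's theorem to define $\mathbf Q$, under which the $Z_i$ move as Brownian motions between events. By Cauchy–Schwarz, $\mathbf P'(E)\le e^{H/2}\mathbf Q(E)^{1/2}$ for every event $E$.

Under $\mathbf Q$, the selection rule sees only the norms $|Z_i|$. Cut the genealogical forest wherever $Z$ meets the mirror of the reflection, and call the resulting pieces *clusters*. Condition on the process modulo this reflection. Then the clusters which do not contain an initial particle lie on independent, uniformly chosen sides of the mirror. This is the usual construction of Brownian motion by attaching signs to excursions.

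Let $E_0$ be the event that there are at most $2NT$ events, that each cluster contains at most $N^\epsilon$ victims, and that the initial clusters have died by time $\log^2N$. This event does not depend on the signs. Since $|X_i-Z_i|\le2a$, it holds w.o.p. under $\mathbf P$ by (A5). Hoeffding's inequality gives
$$\mathbf Q\Big(E_0,\ \Big|\sum_{t_j\in I}\varphi(Z_{k_j}(t_j-))\Big|>x\|\varphi\|\Big)\le2\exp(-x^2N^{-1-2\epsilon}).$$
For $x=N^{1+C'\epsilon}a$ with $C'$ large, this beats both changes of measure and a union bound over intervals. Since $\epsilon$ is arbitrary, the lemma follows. ∎

*Proof of Proposition 2.3(ii).* Apply Lemma 3.7 to the coordinates of $\omega$ and of $(r-R)\omega$, to the products of two distinct coordinates of $\omega$, and to the differences of their squares. On every interval,
$$\frac1N\sum(r_j-\rho)\omega_j\prec a^2,\qquad\frac1N\sum\Big(\omega_j\omega_j^{\mathsf T}-\frac{\mathrm{Id}}d\Big)\prec a.$$
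Taylor's formula gives
$$f_{t_j}(z_j)=g_{t_j}'(\rho)\,\omega_j\big(r_j-\rho+\omega_j\cdot m_{t_j}\big)+O(a^2).$$
The terms involving $r_j-\rho$ contribute $O_\prec(a^2)$, by summation by parts. In the remaining terms, freeze $g_s'(\rho)m_s$ on blocks of length $a^{2/3}$. By (3.5) this costs $O_\prec(a^{4/3})$. Each of the $O(a^{-2/3})$ blocks then contributes an error $O_\prec(a^2)$. ∎

### 3.6. A renewal equation for the barycenter

Let $-d\,k(u)$ be the derivative at $\rho$ of the radial component of $f_u$. By the maximum principle in a half-ball, $k\ge0$. By (A6),
$$k(u)\le Cu^{-1/2}e^{-cu},\qquad|k'(u)|\le Cu^{-3/2}e^{-cu}.$$
Let $k_0$ be this kernel when $\rho=R$. In that case $\int_0^\infty f_u\,du=\phi-x$, whose radial component has derivative $-d$ at $R$. So $\int k_0=1$. By scaling, $\|k-k_0\|_1\le Ca$.

*Proof of Proposition 2.2.* Assume $a$-calmness, and take a window $[0,3\log^2N]$ in which Proposition 2.3 applies. Use (1.1) with the test function $f_{t-s}$, and put $\tau=a^{1/6}$. The victims in $[t-\tau,t]$ contribute $O_\prec(a\sqrt\tau)$ by (3.4), and so does $\int_0^\tau k(u)m_{t-u}\,du$. For the earlier victims, use Proposition 2.3(ii), with derivative bounds $C\tau^{-3/2}$. We obtain
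$$m=k_0*m+F,\qquad F(t)=\mu_0(f_t)+M_t+O_\prec(a^{13/12}).$$
Here $|\mu_0(f_t)|\le Ce^{-ct}$. By (3.3) and (A6), the martingale term $M_t$ has bracket at most $C/N$, with no logarithmic loss.

By (A7), $m_t=c_*\int_0^tF+\int_{[0,t]}F(t-u)\,\varrho(du)$, where the signed measure $\varrho$ has an exponential moment. For $s,t\ge\log^2N$, the term $\mu_0(f_\cdot)$ therefore contributes negligibly to $m_t-m_s$, and
$$|m_t-m_s|\prec N^{-1/2}+a^{13/12}.\tag{3.10}$$
When $a=N^{-1/2+\epsilon}$ with $\epsilon$ small, we also obtain
$$\|m_t-m_s\|_{L^2}\le C(1+|t-s|)N^{-1/2},\tag{3.11}$$
after discarding an event of negligible probability. This constant $C$ does not depend on $\epsilon$.

By (3.10) and Lemma 3.1, $N^{-\alpha}$-calmness improves to $N^{-\alpha'}$-calmness after time $O(\log^3N)$, for every $\alpha'<\min(13\alpha/12,1/2)$. Start from Corollary 3.5 and iterate a bounded number of times. ∎

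### 3.7. Coupling with the mirror image

Fix a small $\kappa>0$, and then $\epsilon>0$ much smaller than $\kappa$. Put
$$\eta=N^{-\kappa},\qquad a=N^{-1/2+\epsilon},\qquad T=2\log^2N,\qquad c_1=1/(20d).$$
In this subsection, the constants $c,C$ do not depend on $\kappa$ or $\epsilon$. We will construct a coupling which succeeds with probability $N^{-C\kappa}$.

**Lemma 3.8.** *Suppose $S_0\le\log^2N$. With probability at least $1/2$, the configuration $y=Y(N^{2\epsilon})$ has the following properties.*

*(G1) Started from $y$, with probability $1-o(1)$, the process satisfies on $[0,T]$ the inequalities of $a$-calmness, the estimate (3.5), and $\mu_t(B(0,R/4))\ge c$.*

*(G2) There are a permutation $\pi$ and maps $O_i$, each a reflection or the identity, such that $|O_iy_i+y_{\pi(i)}|\le N^{-1/2-c_1}$ for all $i$. Moreover $|O_iy_i-y_i|\le N^{-c_1}$ for all but $N^{1-c_1}$ labels.*

*(G3) The function $q_*(t)=N^{-1}\sum_i(O_i-\mathrm{Id})f_t(y_i)$ satisfies*
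$$|q_*(0)|\le N^{-1/2-c_1},\qquad|q_*'(t)|\lesssim\frac{e^{-ct}}{\sqrt{Nt}},\qquad N\int_\eta^\infty e^{ct}|q_*'(t)|^2\,dt\le C\kappa\log N.$$

*Proof.* Relabel time $N^{2\epsilon}$ as $0$. Property (G1) follows from the preceding results and the Markov property.

For (G2), put $s=N^{-1/(8d)}$ and first use $m_{-s}$ as the origin. Divide $B(0,2R)$ into shells of width $N^{-3/5}$, and divide each shell into cells of angular diameter $O(N^{-1/(10d)})$. Do this symmetrically under $x\mapsto-x$. There are $O(N^{7/10})$ cells.

All but $2Ns$ labels follow independent Brownian motions during $[-s,0]$. By Proposition 2.3(i), the Gaussian smoothing of $\mu_{-s}$ at time $s$ is within $N^{-1/4}$ in $L^1$ of a symmetric density. The random fluctuations of the cell counts have expected total size $O(N^{17/20})$. So the differences between the counts in opposite cells sum to $O(Ns)$, with probability $1-o(1)$.

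Match particles in opposite cells as far as possible, and match the rest arbitrarily within their shells. Let $O_i$ exchange the directions of particle $i$ and of the negative of particle $\pi(i)$. Moving the origin to $m_0$ adds an error $O_\prec(a\sqrt s)$ by (3.5). This proves (G2).

For (G3), take $m_0$ as the origin. The bound on $q_*(0)$ follows from (G2). By (G2), (3.3) and (A6),
$$q_*'(t)=-2\mu_0(\partial_tf_t)+O(N^{-1/2-c_1}t^{-1/2}e^{-ct}).$$
For $t\le1/N$ we have $|\partial_tf_t|\le C$ at all particles, which suffices. For larger $t$, apply (1.1) to the test function $\partial_tf_{t+u}$ at time $-u$, for $0\le u\le\log^2N$. The martingale term has bracket at most $Ce^{-ct}/(Nt)$, and the victim term is $O_\prec(at^{-1/2}e^{-ct})$. This gives the pointwise bound.

For $t\ge\eta$, Proposition 2.3(ii) evaluates the victim term more precisely:
$$\mu_0(\partial_tf_t)=\int_0^{\log^2N}k'(t+u)(m_{-u}-m_0)\,du+M+O_\prec(a^{4/3}\eta^{-5/2}e^{-ct}).$$
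The origin $m_0$ is not adapted, but replacing it by $m_{-\log^2N}$ changes $M$ by only $O_\prec(aN^{-1/2}\eta^{-C}e^{-ct})$. By (3.11), the right side therefore has $L^2$ norm at most $C(Nt)^{-1/2}e^{-ct}$. Integrate its square and apply Markov's inequality. ∎

*Proof of Proposition 2.4.* Run the two processes as exact mirror images until time $N^{2\epsilon}$. It then suffices to couple the processes started from $y$ and $-y$, where $y$ satisfies (G1)–(G3).

Let $X$ start from $y$, and define $u_i$ and $Z_i$ as in Section 3.5. With probability $1-o(1)$, the conclusions of (G1) hold, all events in $[0,T]$ are active, none is a near tie, and $t_1\ge N^{-1-\epsilon}$. We work on this event. In expectations, processes are stopped when one of these conditions first fails.

**Step 1: the second system.** Let the maps $O_i$ be inherited, and replace $O_i$ by the identity when $Z_i$ meets its mirror. We will define inherited, absolutely continuous offsets $\alpha_i,\beta_i$, and put
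$$w_i=(O_i-\mathrm{Id})Z_i+\beta_i,\qquad\widetilde X_i=X_i+w_i+\alpha_i.$$
Between events,
$$d\widetilde X_i=O_i\,dB_i+v_i\,dt,\qquad v_i=(\mathrm{Id}-O_i)\dot u_i+\dot\alpha_i+\dot\beta_i.\tag{3.12}$$
Let $\mathcal C_u,\mathcal C_\alpha,\mathcal C_\beta$ be the energies $\int_0^T\sum_i|\cdot|^2dt$ of the three summands of $v_i$, and let $\mathcal C$ be their sum. With $\hat q=\mathsf b(w)$ and $\delta=\hat q+\mathsf b(\alpha)$, we have
$$\widetilde X_i-\mathsf b(\widetilde X)=O_iZ_i+(u_i-b)+(\alpha_i-\delta)+\beta_i.\tag{3.13}$$
So the two systems choose the same victims if, near the boundary, $\beta_i$ vanishes and $\alpha_i$ tracks $\delta$.

The offsets $\beta_i$ cancel the smooth part $q_*$ of $\hat q$, using only interior particles. Put $Q(t)=0$ for $t\le\eta$, and $Q(t)=q_*(t)-q_*(\eta)e^{-(t-\eta)}$ afterwards. Along the ancestral line of particle $i$, extended as a constant before time $0$, define
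$$\Gamma_i(t)=\Big(1-\frac{R^4}{32}\int_{t-1}^tD^{-4}\,ds\Big)_+.$$
Let $G(t)$ be the average of $\overline\Gamma$ over $[t-\eta,t]$, and set $\beta_i=-Q\,\Gamma_i/G$.

Finally, put $\Lambda=N^{C'\epsilon}$ with $C'$ large, and solve
$$\dot\alpha_i=\lambda_i(\delta-\alpha_i)+\Lambda(\overline\alpha-\alpha_i),\qquad\alpha_i(0)=-y_{\pi(i)}-O_iy_i.$$
Thus $\widetilde X(0)$ is a relabelling of $-y$.

**Step 2: the energy of $\beta$.** Let $\Xi_i(t)$ be $1$ plus the $\frac13$-Hölder constant of the ancestral line on $[t-1,t]$. Its empirical moments have bounded expectations, and $\Xi_i\le\ell$ w.o.p.

If the line reaches depth $r$ in this interval, the integral defining $\Gamma_i$ is at least $c\,\Xi_i^{-3}r^{-1}$. Hence $|\dot\Gamma_i|\le C\Xi_i^{12}$, and $\Gamma_i=0$ whenever $D_i\le N^{-1/4}$. Lines which stay in $B(0,R/2)$ have $\Gamma_i\ge1/2$. By (G1) and (A4), $\overline\Gamma\ge c$ w.o.p.

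It follows that $\mathbf E|\dot G|^2\le C$ and $|G-\overline\Gamma|\prec\eta$. By (G3), $|\beta_i|\lesssim N^{-1/2}$, and
$$\mathbf E\,\mathcal C_\beta\le CN\int_0^\infty(|Q'|^2+|Q|^2)\,dt\le C\kappa\log N.\tag{3.14}$$

**Step 3: few particles remain reflected.** Let $\mathcal U_t$ be the set of particles whose initial ancestor had $O_i\ne\mathrm{Id}$, and whose ancestral line has not yet reached distance $2a$ on the far side of its mirror. This set contains every particle with $O_i(t)\ne\mathrm{Id}$. It is adapted to the natural filtration, and is empty w.o.p. after time $\log^2N$ by (A5). Define $A_t$ as in Lemma 3.6, and put
$$\iota_j=A_{t_j}+\mathbf 1\{k_j\text{ or }p_j\in\mathcal U_{t_j-}\}+D_{p_{j+1}}(t_j)^{-2}\mathbf 1\{p_{j+1}\in\mathcal U_{t_j}\},$$
$$\mathcal R=\int_0^TA_t\,dt+\sum_{j:\ t_{j+1}\text{ active}}\Big(\frac1N+\frac1{N^2\Delta_j}\Big)\iota_j.$$
We claim that $\mathbf E\mathcal R\lesssim\eta$.

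By (G2), the gambler's ruin estimate and (A6), we have $\mathbf E|\mathcal U_t|\le CN^{1-c_1}\eta^{-1/2}$ for $t\ge\eta/2$. Apply the heat kernel bound in (A6) over a further time $\eta/2$. For $t\ge\eta$ and small $\kappa$, this gives $\mathbf EA_t\le\ell N^{-c_1}\eta^{-C}\le\eta$. For $t\le\eta$, use $A_t\le\ell$.

The parents are uniform and events have rate $N$, so the terms involving $A_{t_j}$ or a parent have expected sum $\lesssim N\eta$. At most $2N\eta$ victims occur before time $\eta$. After that, the number of victims in $\mathcal U$ is at most $|\mathcal U_\eta|$ plus the number of parents in $\mathcal U$. Finally, $\Delta_j$ is independent of $\iota_j$, and the weight of $\iota_j$ has expectation at most $\ell/N$. This proves the claim.

Between events we have $A_t\le CA_{t_j}$, since depths change by much less than $a$. Repeating the proof of (3.9) with the set $\mathcal U_t$ therefore gives $\mathcal C_u\lesssim\mathcal R$. By Markov's inequality, with probability $1-o(1)$,
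$$\mathcal R+\mathcal C_u\lesssim\eta.\tag{3.15}$$

**Step 4: $\hat q$ is small at every scale.** For dyadic $\tau\in[1/N,1]$, let $\mathcal Q_\tau(\theta)$ be the sum of $\operatorname{osc}(\theta;I)^2$ over the dyadic intervals $I$ of length $\tau$ in $[0,T]$. We show that, with probability $1-o(1)$,
$$\max_\tau\mathcal Q_\tau(\hat q)\lesssim\eta/N.\tag{3.16}$$

Put $q=N^{-1}\sum_i(O_i-\mathrm{Id})Z_i$. Then
$$\frac{N+1}N\,\hat q=(q-q_*)+(q_*-Q)+Q\Big(1-\frac{\overline\Gamma}G\Big)+\frac{w_{p(t)}}N.$$
The second term satisfies (3.16) by (G3). For the third, $Q\lesssim N^{-1/2}$, $Q'\lesssim(N\eta)^{-1/2}$, and $1-\overline\Gamma/G$ is $O_\prec(\eta)$ with oscillation $O_\prec(\min(\tau,\eta))$. So it also satisfies (3.16). The fourth has $\mathcal Q_\tau\lesssim\mathcal R/N+N^{-2}$.

For $q-q_*$, consider first the finest scale. The jumps, the Brownian part and the drift of $q$ together contribute $\lesssim(\mathcal R+\mathcal C_u)/N$, and $q_*$ contributes $\lesssim N^{-2}$. By dyadic chaining, it now suffices to bound the sum of the squared increments of $q-q_*$ over each dyadic grid.

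Apply Itô's formula to $N^{-1}\sum_i(O_i-\mathrm{Id})f_{t-s}(Z_i(s))$. Switching $O_i$ to the identity causes no jump, because $f_u(z)$ is parallel to $z$. The initial term is $q_*(t)$. An increment of $q-q_*$ over $[t-\tau,t]$ therefore consists of four terms, each with test function $g_u$ and involving only particles in $\mathcal U$. We bound them by (3.4), using $\int J\le\ell\tau$ and $\sum_{t\in\tau\mathbb Z,\,t\ge s}J(t-s)\le\ell$.

1. *The Brownian term.* Its bracket is at most $CN^{-1}\int J(t-s)^2A_s\,ds$. Summing over the grid gives $\lesssim\mathcal R/N$.

2. *The drift term.* It is at most $C\int J(t-s)A_s^{1/2}(N^{-1}\sum_i|(\mathrm{Id}-O_i)\dot u_i|^2)^{1/2}ds$. By Cauchy–Schwarz, its squares sum to $\lesssim\mathcal C_u/N$.

3. *The victim term.* If $n$ victims in $[t-2\tau,t]$ belong to $\mathcal U$, then (A1) and (3.4) bound their contribution by $\lesssim\sqrt n/N$. The squared contribution of earlier victims is $\lesssim a\sqrt\tau\,N^{-1}\sum aJ(u)u^{-1/2}$, where the sum runs over earlier victims in $\mathcal U$ and $u=t-t_j$. Both bounds on the squares sum over the grid to $\lesssim\mathcal R/N$.

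4. *The birth term, minus its compensator.* Since $Z$ anticipates the next event, first freeze $O_i$ and $Z_i$ at their values at the previous event. These values depend only on the history up to that event. The frozen term is a martingale in the natural filtration, and is bounded as in item 1. Freezing changes a summand by at most $CaJ(u)/D_i$. By Cauchy–Schwarz, the squares of the resulting errors sum to $\lesssim a^2\mathcal R$.

Taking expectations and applying Markov's inequality proves (3.16). In particular $\sup|\hat q|\lesssim\sqrt{\eta/N}$. After time $\log^2N$, $\hat q$ is negligible, because $\mathcal U$ is empty and $Q$ decays exponentially.

**Step 5: the size and energy of $\alpha$.** Put $V(t)=\max_i|\alpha_i-\overline\alpha|$. Then $|\delta-\overline\alpha|\le|\hat q|+V/N$. When $V\ge2|\hat q|$, the term $\lambda_i(\delta-\alpha_i)$ cannot push a maximizing $\alpha_i$ away from $\overline\alpha$. Also $|\dot{\overline\alpha}|\le2\overline\lambda V$. So between events, $\dot V\le(2\overline\lambda-\Lambda)V$ whenever $V\ge2|\hat q|$. An event multiplies $V$ by at most $1+2/N$.

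By (3.3) and (A1), $\int_I\overline\lambda\,dt\lesssim|I|+1/N$ on every interval. For $C'$ large, Gronwall's inequality gives
$$V(t)\le C\max\Big\{V(0)e^{-t},\ \sup_{s\le t}e^{-(t-s)}|\hat q(s)|\Big\}.\tag{3.17}$$
Thus $V^*=\sup(V+|\hat q|)\lesssim\sqrt{\eta/N}$, and $V(T)$ is negligible.

Now apply Lemma 3.6 with target $\delta$. The term involving $\Lambda$ and the initial discrepancies contribute $\lesssim NV^{*2}\lesssim\eta$ to $\mathcal C_\alpha$; here we use $t_1\ge N^{-1-\epsilon}$.

For $\tau\ge1/N$, the oscillation of $\mathsf b(\alpha)$ over an interval of length $\tau$ is $\lesssim\tau V^*$. By (3.7) and (3.16), such a scale contributes $\lesssim N\mathcal Q_\tau(\delta)\lesssim\eta$.

For $\tau<1/N$, split $\delta$ into three parts:

- Its absolutely continuous part has energy at most $C\mathcal C/N$.
- Its Brownian part has quadratic variation rate at most $CA_t/N$.
- Its jump at $t_j$ has square $\lesssim\iota_j/N^2+N^{-3}$.

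As in the proof of (3.9), such a scale contributes $\lesssim\mathcal C/N+\mathcal R+1/N$.

Altogether $\mathcal C_\alpha\lesssim\eta+\mathcal C/N$. With (3.14) and (3.15), this shows that, with probability at least $3/4$,
$$\int_0^T\sum_i|v_i|^2\,dt\le H:=C\kappa\log N.\tag{3.18}$$

At each event, particles of depth at most $20a$ have $\beta_i=0$ and, by (3.6), $|\alpha_i-\delta|\le\ell N^{-P/2}$. By (3.13), their distances to the two centers agree up to $\ell N^{-P/2}$. Also by (3.13), every deeper particle is within $R-3a$ of $\mathsf b(\widetilde X)$. Since there is no near tie, $k_j$ is the correct victim for $\widetilde X$ at every event.

**Step 6: change of measure.** Switch off the drift $v$ if its energy reaches $H$. Let $X'$ be the BBB started from $\widetilde X(0)$, with the same event times and parents, and driven by the right side of (3.12). By Girsanov's theorem, applied conditionally on the event times and parents, $X'$ has the true BBB law under a measure $\mathbf Q$. Moreover $d\mathbf Q/d\mathbf P\ge e^{-H}$ with $\mathbf P$-probability $1-o(1)$.

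On an event of $\mathbf P$-probability at least $1/2$, this bound holds and $X'=\widetilde X$ throughout $[0,T]$. On that event, the two centered configurations at time $T$ differ by a negligible amount, by (3.17). The measure $\min(\mathbf P,\mathbf Q)$ therefore yields a coupling of the two true processes under which they are this close with probability at least $e^{-H}/2$.

With probability $1-O(1/N)$, no event occurs during the next $N^{-2}$ units of time. A maximal coupling of the Gaussian increments then makes the centered configurations equal, with probability $1-o(1)$.

The coupling takes time less than $N^\kappa$ and succeeds with probability at least $N^{-C\kappa}$. Since $\kappa$ is arbitrary, the proposition follows. ∎

## 4. Open questions

- The exponent $1/6$ in Theorem 1.1 comes from Proposition 2.3(ii), and we do not expect it to be optimal. What is the true size of $N\sigma(d,N)^2-K_d$?
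- Proposition 2.4 controls only odd observables. Does the unlabelled centered process mix in time $O(\log N)$ from bounded configurations?
- Is $\sigma(d,N)$ nonincreasing in $N$?

## 5. Appendix

We list the standard estimates used above. The w.o.p. statements hold simultaneously over times in $[0,N]$, origins, and any fixed number of real parameters in polynomial ranges. One proves them for a fixed choice and takes a union bound over a net of mesh $N^{-P}$, with $P$ a large constant.

**(A1)** W.o.p., every interval $I$ contains $N|I|+O(\ell\sqrt{N|I|}+\ell)$ events.

**(A2)** W.o.p., during an interval of length $\tau\in[N^{-P},1]$, no free descendant of a particle alive at its start moves by more than $\ell\sqrt\tau$. Also $\overline B$ moves by at most $\ell\sqrt{\tau/N}$. These follow from Gaussian tail bounds and the many-to-one formula.

**(A3)** W.o.p., the martingale term in (1.1) satisfies $|M|\le\ell(\langle M\rangle^{1/2}+\|f\|_\infty/N)$, where the supremum is over the region visited by the particles. This is Freedman's inequality, applied on dyadic ranges of $\langle M\rangle$. We use it whenever a bound on a bracket is converted into a w.o.p. bound.

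**(A4)** Over a time $L$, the free descendants of distinct particles form independent families of geometric size with mean $e^L$, so Bernstein's inequality applies to sums over families. For bounded $L$, the number of free particles whose lines have a given property is w.o.p. within $\ell(\sqrt n+1)$ of its mean $n$.

**(A5)** For small fixed $\delta$, the domain $B(0,R+\delta)\cap\{x\cdot e>-\delta\}$ has principal Dirichlet eigenvalue of $-\frac12\Delta$ greater than $1$. Branching Brownian motion killed on leaving it is subcritical. Its lifetime and its total number of branchings have exponential tails, uniformly in the starting point. W.o.p., therefore, all such families rooted at an initial particle or at a branching event live for less than $\log^2N$ and branch at most $\ell$ times.

**(A6)** Let $P_u$ be the Dirichlet semigroup of $\mathcal A$ in $B(0,\rho)$, where $\rho=R+10a$, and let $D(x)=\rho-|x|$. Its kernel is at most $Cu^{-(d+1)/2}D(y)$ for $u\le1$. For $u\le1/a$ we have $P_u1\le C$, and for $f$ bounded by $1$ and $1$-Lipschitz,
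$$|\nabla P_uf|\le C\min\{1/D,\ 1+u^{-1/2}\}.$$
For $f_u=P_u\mathrm{id}$ and $0\le i,j\le2$,
$$|\partial_u^j\nabla^if_u(x)|\le Ce^{-cu}\big(1+u^{-j-i/2}e^{-cD(x)^2/u}\big).$$
These are the classical boundary estimates for the heat equation in a ball. The factor $e^{-cu}$ appears because $\mathrm{id}$ is orthogonal to the principal eigenfunction.

**(A7)** If $k_0$ is a probability density on $(0,\infty)$ with an exponential moment, then its renewal measure is $c_*\,dt+\varrho$. Here $c_*^{-1}$ is the mean of $k_0$, and $\varrho$ is a signed measure whose total variation has an exponential moment. This is Stone's decomposition; see [2, Sections VI.1 and VII.2].
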